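\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Total collision in codimension two]{Approach to total collision along central configurations of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a total collision solution of the $N$-body problem whose limiting shape has dimension $k\ge N-3$ stays in a fixed $k$-dimensional subspace, for all masses and in any ambient dimension. In space, a planar limiting shape forces a planar solution if the shape is a convex hexagon, and for every $N$ if two masses dominate. Such confinement can fail for $17$ bodies in $\R^5$, for $55$ in $\R^4$ and for $474$ in $\R^3$.
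\end{abstract}

\maketitle

\section{Results}

As a solution of the Newtonian $N$-body problem in $\R^d$ approaches total collision, its normalized configuration converges to a central configuration [CC], called its \emph{limiting shape}. Approach to the set of CCs is classical. Convergence to a single CC, with no isolation hypothesis, is due to Wang and Yu \cite{WY}.

The masses $m_i$ are positive and the center of mass is at the origin. The \emph{dimension} $k$ of a configuration is that of the span of its position vectors. Its \emph{codimension} is $N-1-k$. The \emph{space of motions} of a solution is the span of all its positions and velocities \cite{AC}. This space is independent of time and contains the limiting shape. We call a total collision solution \emph{confined} if its space of motions equals the span of its limiting shape. Our main result is the following.

\begin{theorem}\label{thm:main}
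Consider a total collision solution of the $N$-body problem in $\R^d$, for any $N$, $d$ and masses. If its limiting shape has dimension $k\ge N-3$, then the solution is confined: at all times the bodies lie in one fixed $k$-dimensional subspace.
\end{theorem}

Montgomery and Yu \cite{MY} proved confinement for four bodies in space. Their proof also covers collinear limiting shapes and the case $(k,d)=(N-2,N-1)$. The case $N=5$, $k=2$ follows by combining their work with a theorem of Albouy and Sun \cite{AS}, so there we claim only a new and shorter proof. To our knowledge the case $k=N-3$ is new for every $N\ge 6$. Together with the collinear case, it gives confinement for six bodies in any dimension unless the limiting shape is planar.

For planar limiting shapes we can go beyond five bodies in two ways.

\begin{theorem}\label{thm:space}
Consider a total collision solution of the spatial $N$-body problem with planar limiting shape. The solution is planar in each of the following cases.
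\begin{enumerate}
\item[(a)] $N=6$, the masses are arbitrary, and the limiting shape is a strictly convex hexagon.
\item[(b)] $N$ is arbitrary and $m_3,\dots,m_N<\epsilon$, where $\epsilon=\epsilon(N,m_1,m_2)>0$.
\end{enumerate}
\end{theorem}

Confinement is governed by the Brehm--Wintner--Conley operator
\[
(A(q)z)_i=\sum_{j\ne i}m_j\,\frac{z_i-z_j}{r_{ij}^3},\qquad z\in\R^N,\quad r_{ij}=|q_i-q_j|.
\]
It is symmetric for the mass inner product $\langle z,z'\rangle=\sum m_iz_iz_i'$, and it kills constants. A configuration is central exactly when its coordinate functions lie in one eigenspace of $A(q)$. The corresponding eigenvalue is the multiplier $\lambda$. We call the remaining $N-1-k$ eigenvalues \emph{nontrivial}.

\begin{theorem}\label{thm:dim}
Let $s_0$ be a CC of dimension $k$ in $\R^d$. Suppose that $n_-$ of its nontrivial eigenvalues are less than $\lambda$ and $n_0$ are equal to $\lambda$. For every total collision solution with limiting shape $s_0$, the space of motions has dimension at most $k+n_-+n_0$. For at least one such solution it has dimension at least $\min(d,k+n_-)$.
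\end{theorem}

The case $n_-=n_0=0$ is the confinement criterion of \cite{MY}. The lower bound shows that some hypothesis is needed in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:fail}
Let $k=2$ and $N\ge474$, or $k=3$ and $N\ge55$, or $k=4$ and $N\ge 17$. For suitable masses and any $d>k$, there is a total collision solution in $\R^d$ whose limiting shape has dimension $k$ and which is not confined.
\end{theorem}

The limiting shape used for $k=2$ is Moeckel's example of a CC with an eigenvalue below $\lambda$ \cite{Mo}; see also \cite{MS}.

\begin{remark}
One would like to know the largest $N$ up to which every total collision solution in space is confined. We do not determine it. It lies between $5$ and $473$, and the first open case is that of six bodies whose planar limiting shape is not strictly convex.
\end{remark}

{\it Sketch of the proof of Theorem \ref{thm:main}.}
After blow-up, every coordinate of the motion is a bounded solution of one linear equation with convergent coefficients. Counting bounded solutions reduces the theorem to showing that the nontrivial eigenvalues exceed $\lambda$.

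In codimension two there are two such eigenvalues. Albouy and Sun treat five bodies by examining the possible convex hulls in the plane. We work instead with the Gale dual of the configuration, which is planar for every $N$. The operator $A-\lambda$ defines a quadratic form on the dual plane, and the products of the dual vectors increase with the mutual distances.

If the form is not positive definite, the dual vectors can be ordered by a slope. The CC equations then define a flow among the bodies which always runs toward larger slope. This pins down the two bodies of extreme slope, and their perpendicular bisector gives a contradiction.

\section{Recalling blow-up}

Let $U=\sum_{i<j}m_im_j/r_{ij}$, and use the mass metric on configurations. Newton's equations read $\ddot q=-A(q)q$, with $A(q)$ acting on each coordinate. Following McGehee \cite{Mc}, put
\[
r=\|q\|,\qquad q=rs,\qquad \dot q=r^{-1/2}(\nu s+w),\quad w\perp s,\qquad dt=r^{3/2}d\tau .
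\]
With a prime denoting $d/d\tau$, the equations become
\begin{equation}\label{blowup}
\begin{aligned}
r'&=\nu r, & \nu'&=\tfrac12\nu^2+\|w\|^2-U(s),\\
s'&=w, & w'&=-\bigl(A(s)-U(s)+\|w\|^2\bigr)s-\tfrac12\nu w .
\end{aligned}
\end{equation}
A CC $s_0$ with $\|s_0\|=1$ has multiplier $\lambda=U(s_0)$. It determines the equilibrium $(0,\nu_0,s_0,0)$, where $\nu_0=-\sqrt{2\lambda}$. Along a total collision solution, $\tau\to\infty$ and $(r,\nu,s,w)$ converges to an equilibrium of this form \cite[Section 4]{WY}.

\section{Linear analysis at equilibria}

\subsection{Spectrum of the vertical equation}
Let $\R^N_0$ be the orthogonal complement of the constants. For a vector $e\in\R^d$, the pair $(\xi,\eta)=(e\cdot s,e\cdot w)\in\R^N_0\oplus\R^N_0$ satisfies
\begin{equation}\label{lin}
\xi'=\eta,\qquad \eta'=-\bigl(A(s)-U(s)+\|w\|^2\bigr)\xi-\tfrac12\nu\eta .
\end{equation}
Along a given solution this is a linear equation, the same for every $e$. If the solution tends to total collision with limiting shape $s_0$, the coefficients converge to those of
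\begin{equation}\label{lin0}
\xi'=\eta,\qquad \eta'=-(A(s_0)-\lambda)\xi-\tfrac12\nu_0\eta .
\end{equation}
Each eigenvalue $\beta$ of $A(s_0)-\lambda$ on $\R^N_0$ contributes two eigenvalues of \eqref{lin0}, the roots of $\rho^2+\frac12\nu_0\rho+\beta=0$. Recall that $\nu_0<0$. If $\beta>0$, both roots have positive real part. If $\beta\le0$, one root is positive and the other has the sign of $\beta$. Thus \eqref{lin0} has exactly $k+n_-+n_0$ eigenvalues with nonpositive real part.

The next lemma is classical and goes back to Perron. Our proof is a variant of the Lyapunov function argument in \cite{MY}.

\begin{lemma}\label{lem:bounded}
Let $L(\tau)$ be a continuous matrix function converging to $L_0$ as $\tau\to\infty$. If $L_0$ has $n$ eigenvalues with nonpositive real part, then the solutions of $X'=L(\tau)X$ that are bounded as $\tau\to\infty$ form a space of dimension at most $n$.
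\end{lemma}

\begin{proof}
Write $X=X_++X_-$, where $X_-$ belongs to the spectral subspace of those $n$ eigenvalues and $X_+$ to the complementary one. Choose $\epsilon>0$ and an inner product, making the splitting orthogonal, such that
\[
(L_0X_+,X_+)\ge3\epsilon|X_+|^2,\qquad (L_0X_-,X_-)\le\epsilon|X_-|^2 .
\]
Then $\mathcal E=|X_+|^2-|X_-|^2$ satisfies
\[
\mathcal E'\ge4\epsilon\,\mathcal E+2(\epsilon-\|L-L_0\|)|X|^2\ge4\epsilon\,\mathcal E
\]
for $\tau\ge\tau_0$, with $\tau_0$ large. A bounded solution therefore has $\mathcal E(\tau_0)\le0$. Hence $X\mapsto X_-(\tau_0)$ is injective on bounded solutions.
\end{proof}

\subsection{Gale vectors}
Let $q$ be a CC of dimension $k$ and codimension $c$. Rescale it so that $\lambda=\sum m_i$, and put $S_{ij}=r_{ij}^{-3}-1$. The CC equations become
\begin{equation}\label{cc}
\sum_{j\ne i}m_jS_{ij}(q_j-q_i)=0 .
\end{equation}
Call $z\in\R^N$ \emph{affine} if $z_i=\ell(q_i)$ for an affine function $\ell$. Let $W$ be the orthogonal complement of the affine vectors, so $\dim W=c$. The operator $(Bz)_i=\sum_{j\ne i}m_jS_{ij}(z_i-z_j)$ kills the affine vectors and equals $A(q)-\lambda$ on $W$. Its quadratic form is
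\[
Q(z)=\sum_{i<j}m_im_jS_{ij}(z_i-z_j)^2 .
\]

Take an orthonormal basis $z^1,\dots,z^c$ of $W$ with $Bz^a=\beta_az^a$. Define
\[
g_i=(z^1_i,\dots,z^c_i)\in\R^c,\qquad p_i=m_ig_i,\qquad b(g,g')=\sum_a\beta_a\,g^ag'^a .
\]
The $p_i$ form a Gale transform of $q$; see \cite[Lecture 6]{Z}. They span $\R^c$, and
\begin{equation}\label{gale}
\sum_i\ell(q_i)\,p_i=0\quad\text{for every affine function }\ell .
\end{equation}
In particular $\sum p_i=0$. Comparing the entries of $B$ with its spectral decomposition gives
\begin{equation}\label{prod}
b(g_i,g_j)=1-r_{ij}^{-3}\qquad(i\ne j).
\end{equation}
Below, \emph{sign} means one of $+$, $0$, $-$.

\begin{lemma}\label{lem:id}
Put $\gamma=\sum_l|q_l|^2p_l$ and $D_{ij}=r_{ij}^2-1$. For all $i\ne j$,
\begin{align}
\sum_{l\ne i}D_{il}\,p_l&=p_i+\gamma,\label{one}\\
\sum_{l\ne i,j}(r_{il}^2-r_{jl}^2)\,p_l&=r_{ij}^2\,(p_i-p_j).\label{two}
\end{align}
The coefficient of $p_l$ has the sign of $b(g_i,g_l)$ in \eqref{one}, and the sign of $b(g_i-g_j,g_l)$ in \eqref{two}.
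\end{lemma}

\begin{proof}
Expand $|q_i-q_l|^2$ and use \eqref{gale}. This gives $\sum_lr_{il}^2p_l=\gamma$ for every $i$. Subtracting $\sum_{l\neq i}p_l=-p_i$ gives \eqref{one}. Subtracting the same identity for $j$ gives \eqref{two}. The signs follow from \eqref{prod}.
\end{proof}

Identity \eqref{two} is a dual counterpart of the Laura--Andoyer equations, which underlie Conley's perpendicular bisector theorem; see \cite{AS}. The following lemma is due to Moeckel \cite{Mo}, who extended a result of Pacella \cite{P}.

\begin{lemma}\label{lem:pos}
If $c\ge1$, then $b$ has a positive direction.
\end{lemma}

\begin{proof}
Apply $b(p_i,\cdot)$ to \eqref{one} and sum over $i$:
\[
\sum_ib(p_i,p_i)=\sum_{i\ne l}m_im_lD_{il}\,b(g_i,g_l).
\]
The right side is positive unless all distances equal $1$. In that case $q$ is a regular simplex and $c=0$.
\end{proof}

\subsection{The key propositions}
A CC is \emph{vertically regular} if all its nontrivial eigenvalues exceed $\lambda$. For $k<d$ this agrees with the definition in \cite{MY}. It is equivalent to $b$ being positive definite, and also to $Q(z)>0$ for every non-affine $z$. Collinear CCs are vertically regular by a theorem of Conley \cite{P}. We prove three further cases, the first being the crucial one.

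\begin{proposition}\label{prop:main}
Every CC of codimension at most two is vertically regular.
\end{proposition}

\begin{proposition}\label{prop:hex}
Every planar six-body CC that forms a strictly convex hexagon is vertically regular.
\end{proposition}

\begin{proposition}\label{prop:heavy}
Given $N$, $m_1$ and $m_2$, there is $\epsilon>0$ such that every planar CC with $m_3,\dots,m_N<\epsilon$ is vertically regular.
\end{proposition}

For $N=5$, Proposition \ref{prop:main} gives the theorem of \cite{AS}, which strengthened an earlier result of Albouy and Fernandes \cite{AF}. Dias \cite{D} deduced from Connelly's tensegrity theorem \cite{C} that a strictly convex CC is vertically regular if $S_{ij}>0$ on all sides and $S_{ij}<0$ on all diagonals. Proposition \ref{prop:hex} needs no such sign hypothesis.

\section{Proof of the theorems via the key propositions}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
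The linear map $e\mapsto(e\cdot s,e\cdot w)$ sends $\R^d$ to bounded solutions of \eqref{lin}. Its kernel is the orthogonal complement of the space of motions. Lemma \ref{lem:bounded} now gives the upper bound.

For the lower bound, let $n=\min(d-k,n_-)$. Choose orthonormal vectors $e_1,\dots,e_n\in\R^d$ perpendicular to the span of $s_0$. Choose independent eigenvectors $z^1,\dots,z^n\in W$ of $A(s_0)$ with eigenvalues below $\lambda$.

A variation $z\otimes e_a$ changes no mutual distance to first order. On such variations the linearization of \eqref{blowup} is therefore \eqref{lin0}. So the stable subspace at $(0,\nu_0,s_0,0)$ contains vectors
\[
(0,\,0,\,z^a\otimes e_a,\,\rho_a\,z^a\otimes e_a),\qquad \rho_a<0 .
\]
It also contains $(1,0,0,0)$, whose eigenvalue is $\nu_0$.

The vector field \eqref{blowup} is smooth across $r=0$. By the stable manifold theorem, there is a smooth manifold tangent to the stable subspace whose orbits converge exponentially to the equilibrium. In it, take a curve through the equilibrium whose velocity is the sum of the $n+1$ vectors just listed. At a small parameter value $\epsilon>0$ we have $r>0$ and
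\[
s=s_0+\epsilon\sum_az^a\otimes e_a+o(\epsilon).
\]
Divide the $e_a$-coordinates of $s$ by $\epsilon$ and let $\epsilon\to0$. The limit is $s_0+\sum z^a\otimes e_a$, of dimension $k+n$. Hence $s$ has dimension at least $k+n$ for small $\epsilon$. The orbit through this point has $\int r^{3/2}d\tau<\infty$, so it is a total collision solution with limiting shape $s_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:space}]
By Propositions \ref{prop:main}, \ref{prop:hex} and \ref{prop:heavy}, the limiting shape has $n_-=n_0=0$ in each case. By Theorem \ref{thm:dim} the space of motions has dimension at most $k$, so it is the span of the limiting shape.
\end{proof}

\section{Proof of the crucial proposition, Proposition \ref{prop:main}}

There is nothing to prove if $c=0$, and Lemma \ref{lem:pos} settles $c=1$. Let $c=2$, and suppose that $b$ is not positive definite. By Lemma \ref{lem:pos} there are linear coordinates $g=(x,y)$ in which
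\[
b(g,g')=xx'-\mu\,yy',\qquad\mu\in\{0,1\}.
\]
We write $g_i=(x_i,y_i)$ and $\gamma=(\gamma_x,\gamma_y)$.

\subsection{Three kinds of bodies}
Call the index $i$
\begin{itemize}
\item \emph{idle} if $g_i$ lies in the kernel of $b$;
\item \emph{spacelike} if $b(g_i,g_i)>0$;
\item \emph{causal} otherwise, that is, if $\mu=1$, $g_i\ne0$ and $|y_i|\ge|x_i|$.
\end{itemize}
If $i$ is idle, then $x_i=0$ and every $D_{il}$ vanishes. So \eqref{one} gives
\begin{equation}\label{idle}
p_i=-\gamma\qquad(i\text{ idle}).
\end{equation}
Since $\sum p_l=0$, the vectors $g_l$ with $l\ne i$ span the plane. So if $i$ is not idle, some $b(g_i,g_l)$ with $l\neq i$ is nonzero. Applying $b(g_i,\cdot)$ to \eqref{one} then gives $b(g_i,p_i+\gamma)>0$. In particular
\begin{equation}\label{causal}
b(g_i,\gamma)>0\qquad(i\text{ causal}).
\end{equation}

All causal indices have $y_i$ of the same sign. Indeed, suppose $i,j$ are causal and $y_i>0>y_j$. Then $g_i-g_j$ and $p_i-p_j$ are nonzero vectors in the cone $y\ge|x|$, so their $b$-product is nonpositive. On the other hand, some coefficient on the left of \eqref{two} is nonzero, because $p_i\ne p_j$. Applying $b(g_i-g_j,\cdot)$ to \eqref{two} shows that the same product is positive, a contradiction.

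Replacing $y$ by $-y$ if necessary, we assume $y_i>0$ for all causal $i$. Define the \emph{slope} $\kappa_i$ of a non-idle index by
\[
g_i=x_i(1,\kappa_i)\quad(i\text{ spacelike}),\qquad g_i=y_i(\kappa_i,1)\quad(i\text{ causal}).
\]
If $\mu=1$ then $|\kappa_i|\le1$, with strict inequality for spacelike $i$. Direct computation gives
\begin{equation}\label{table}
\begin{array}{l|c|c}
i,\ j & b(g_i,g_j) & \det(g_i,g_j)\\ \hline
\text{spacelike, spacelike} & x_ix_j(1-\mu\kappa_i\kappa_j) & x_ix_j(\kappa_j-\kappa_i)\\
\text{spacelike, causal} & x_iy_j(\kappa_j-\kappa_i) & x_iy_j(1-\kappa_i\kappa_j)\\
\text{causal, causal} & y_iy_j(\kappa_i\kappa_j-1) & y_iy_j(\kappa_i-\kappa_j)
\end{array}
\end{equation}
In every case $b(g_i,g_j)\det(g_i,g_j)$ has the sign of $\kappa_j-\kappa_i$.

The slopes are not all equal. Otherwise the spacelike $g_i$ would lie on one line, and all other nonzero $g_i$ on one ray not contained in that line. (For $\mu=0$ this uses \eqref{idle}.) The relation $\sum p_i=0$ would then leave the ray empty, and the $g_i$ would not span the plane.

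Let $\kappa_-<\kappa_+$ be the least and greatest slopes, and put $J=[\kappa_-,\kappa_+]$.

\subsection{A monotone flow}
Put $F_{ij}=D_{ij}\det(p_i,p_j)$. This is antisymmetric. It vanishes if $i$ or $j$ is idle, and otherwise it has the sign of $\kappa_j-\kappa_i$. By \eqref{one},
\[
\sum_jF_{ij}=\det(p_i,\gamma).
\]
This has two consequences. First,
\begin{equation}\label{ends}
\det(g_i,\gamma)<0\ \text{ if }\kappa_i=\kappa_+,\qquad \det(g_i,\gamma)>0\ \text{ if }\kappa_i=\kappa_- .
\end{equation}
In particular $\gamma\ne0$. Second, if $f$ is strictly increasing on $J$, then
\begin{equation}\label{flow}
\sum_if(\kappa_i)\det(p_i,\gamma)=\sum_{i<j}F_{ij}\bigl(f(\kappa_i)-f(\kappa_j)\bigr)<0,
\end{equation}
where the sums run over non-idle indices.

Let $\delta(\kappa)=\gamma_y-\kappa\gamma_x$. For causal $i$ we have $b(g_i,\gamma)=-y_i\delta(\kappa_i)$. Using \eqref{causal}, we obtain
\begin{equation}\label{delta}
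\det(g_i,\gamma)=x_i\,\delta(\kappa_i)\quad(i\text{ spacelike}),\qquad\delta(\kappa_i)<0\quad(i\text{ causal}).
\end{equation}

\begin{lemma}\label{lem:zero}
The function $\delta$ vanishes somewhere in $J$.
\end{lemma}

\begin{proof}
Suppose not. Choose a linear function $\theta(x,y)=\theta_0x+\theta_1y$ with $\theta(\gamma)=1$, and set
\[
f(\kappa)=\frac{\theta_0+\theta_1\kappa}{\delta(\kappa)} .
\]
Then $f'=\delta^{-2}>0$ on $J$. For spacelike $i$ we have $f(\kappa_i)\det(g_i,\gamma)=\theta(g_i)$. For causal $i$ we have $\det(g_i,\gamma)=y_i(\kappa_i\gamma_y-\gamma_x)$, and so
\[
f(\kappa_i)\det(g_i,\gamma)=\theta(g_i)+y_i\,\frac{\kappa_i^2-1}{\delta(\kappa_i)}\ \ge\ \theta(g_i)
\]
by \eqref{delta}. The left side of \eqref{flow} is therefore at least
\[
\sum_{i\text{ not idle}}\theta(p_i)=-\sum_{i\text{ idle}}\theta(p_i).
\]
By \eqref{idle} this is the number of idle indices, which is nonnegative. This contradicts \eqref{flow}.
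\end{proof}

\subsection{The extreme pair}
Since $\gamma\ne0$, Lemma \ref{lem:zero} gives $\gamma_x\ne0$. By \eqref{idle} there are then no idle indices. By \eqref{ends} and \eqref{delta}, $\delta$ is nonzero at both ends of $J$, so it has opposite signs there.

Replacing $x$ by $-x$ reverses all slopes and preserves each value $\delta(\kappa_i)$. We may therefore assume
\[
\delta(\kappa_+)<0<\delta(\kappa_-).
\]
Fix $i$ and $j$ with $\kappa_i=\kappa_+$ and $\kappa_j=\kappa_-$. By \eqref{ends} and \eqref{delta}:
\begin{itemize}
\item $j$ is spacelike with $x_j>0$;
\item $i$ is either causal, or spacelike with $x_i>0$.
\end{itemize}

Put $u=g_i-g_j=(u_x,u_y)$ and $\chi(\kappa)=u_x-\mu\kappa u_y$. For $t\in J$ let $\phi_t(x,y)=y-tx$. If $l$ is spacelike, then
\begin{equation}\label{sl}
b(u,g_l)=x_l\,\chi(\kappa_l),\qquad\phi_t(g_l)=x_l(\kappa_l-t).
\end{equation}
If $l$ is causal, then \eqref{table} gives $b(g_i,g_l)\le0\le b(g_j,g_l)$. Hence
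\begin{equation}\label{cl}
b(u,g_l)\le0,\qquad\phi_t(g_l)=y_l(1-t\kappa_l)\ge0 .
\end{equation}
These formulas show that $\phi_t(g_j)\le0\le\phi_t(g_i)$. The two values do not both vanish: $\phi_t(g_j)=0$ means $t=\kappa_j$, and then $\phi_t(g_i)>0$. So for every $t\in J$,
\begin{equation}\label{strict}
\phi_t(u)>0,\qquad\phi_t(p_i-p_j)>0 .
\end{equation}

We now choose $t\in J$ such that $\chi(\kappa)(\kappa-t)\le0$ for all $\kappa\in J$. If $\chi\ge0$ on $J$, take $t=\kappa_+$. If $\chi\le0$ on $J$, take $t=\kappa_-$. Otherwise $\mu=1$, and $\chi$ has a zero $t$ in the interior of $J$. Then $u_x=tu_y$, so
\[
0<\phi_t(u)=u_y(1-t^2).
\]
Thus $u_y>0$, and $\chi(\kappa)=-u_y(\kappa-t)$ has the required property.

With this $t$, \eqref{sl} and \eqref{cl} give $b(u,g_l)\,\phi_t(g_l)\le0$ for every $l$. Apply $\phi_t$ to \eqref{two}. By Lemma \ref{lem:id}, every term on the left is nonpositive. By \eqref{strict}, the right side is positive. This contradiction proves Proposition \ref{prop:main}. \qed

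\section{Proof of Propositions \ref{prop:hex} and \ref{prop:heavy}}

\subsection{Convex hexagons}
Here $c=3$. Number the vertices $0,\dots,5$ in cyclic order and read indices modulo $6$. Put $h_i=(-1)^ig_i$.

We use the complementary minor identity of Gale duality. For $i<j<l$, the determinant $\det(p_i,p_j,p_l)$ is a fixed nonzero constant, times $(-1)^{i+j+l}$, times the oriented area of the other three bodies taken in increasing order. All these areas have the same sign, and hence so do all the determinants $\det(h_i,h_j,h_l)$.

It follows that the $h_i$ span, in cyclic order, the six edges of a pointed convex cone. We cut this cone by an affine plane and represent vectors of the cone by points of the resulting strictly convex hexagon $\mathcal H$. The vector $e_i=h_i+h_{i+1}$ represents an interior point of a side of $\mathcal H$. Let $L_i=b(e_i,\cdot)$.

\begin{lemma}\label{lem:cap}
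$L_i$ is positive at $h_{i-1},h_i,h_{i+1},h_{i+2}$, and negative at one or both of $h_{i+3},h_{i+4}$.
\end{lemma}

\begin{proof}
Let $t_l=b(g_i-g_{i+1},g_l)$. For $l=i+2,\dots,i+5$, it has the sign of $r_{il}-r_{i+1,l}$. The perpendicular bisector of the side $q_iq_{i+1}$ meets the boundary of the polygon in exactly one other point. So these four signs consist of some pluses, then at most one zero, then some minuses. In particular $t_{i+3}>0$ or $t_{i+4}<0$.

By \eqref{gale}, $\sum m_lt_l\,\ell(q_l)=0$ for all affine $\ell$. The nonzero cyclic sequence $(t_l)$ therefore has at least four sign changes; otherwise some $\ell$ would have the sign of $t_l$ wherever $t_l\neq0$. Four changes are possible only if
\[
t_{i+2}>0>t_{i+5}\qquad\text{and}\qquad t_i>0>t_{i+1}.
\]
The lemma follows, since $L_i(h_l)=(-1)^{l-i}t_l$.
\end{proof}

For each $i$, choose $a_i\in\{i+3,i+4\}$ with $L_i(h_{a_i})<0$.

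\emph{The form $b$ has at least two positive eigenvalues.}
By Lemma \ref{lem:cap}, $b(e_l,e_l)>0$ and $b(e_l,e_{l+1})>0$ for all $l$. Let $a=a_0$. The function $b(\cdot,h_a)$ is negative at $e_0$ and positive on the segment $[e_{a-1},e_a]$. That segment cuts off the corner $h_a$ of $\mathcal H$, so it meets the segment $[e_0,h_a]$. Hence $b(h_a,h_a)>0$.

If $b$ had only one positive eigenvalue, the relation $b(v,v')>0$ would be transitive on the set $\{v:b(v,v)>0\}$. The chain $e_0,e_1,\dots,e_a,h_a$ would then give $b(e_0,h_a)>0$, which is false.

\emph{The determinant of $b$ is positive.}
Let $T_i$ be the closed quadrilateral $h_{i-1}h_ih_{i+1}h_{i+2}$, on which $L_i>0$. The diagonals $h_0h_3$ and $h_1h_4$ meet at an interior point $o$ of $\mathcal H$. This point lies in $T_1$, $T_2$, $T_4$ and $T_5$. It also lies in $T_0$ or $T_3$, since these two cover $\mathcal H$. So there is a parity class $I$ of three indices with $L_i(o)>0$ for all $i\in I$.

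Choose coordinates in which the affine plane is $\{(1,v):v\in\R^2\}$, the point $o$ is $(1,0)$, and $\mathcal H$ is numbered counterclockwise. For $i\in I$, let $(1,v_i)$ represent $h_{a_i}$. On the affine plane, $L_i$ is a positive multiple of $1-n_i\cdot v$ for some $n_i\in\R^2$. Lemma \ref{lem:cap} gives
\[
n_i\cdot v_i>1>n_j\cdot v_i\qquad(i,j\in I,\ j\ne i).
\]
So the three points $n_i$ form a nondegenerate triangle, and $v_i$ lies in the interior of its outer normal cone at $n_i$. The $v_i$ occur counterclockwise around the origin, so this triangle is counterclockwise too.

Thus the three covectors $L_i$, $i\in I$, have positive determinant. So do the three vectors $e_i$. Since $L_i=b(e_i,\cdot)$, we get $\det b>0$.

A form on $\R^3$ with two positive eigenvalues and positive determinant is positive definite. This proves Proposition \ref{prop:hex}. \qed

\subsection{Two dominant masses}
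Suppose Proposition \ref{prop:heavy} fails along a sequence of planar solutions of \eqref{cc} with $m_3,\dots,m_N\to0$. Call bodies $1$ and $2$ \emph{heavy} and the others \emph{light}. We first locate the light bodies. This step is in the spirit of Xia \cite{X}, and it imposes no condition on the ratios of the light masses.

The projection of the configuration to a line has no gap longer than $1$. Otherwise the sum of $m_i$ times \eqref{cc}, over the bodies on one side of the gap, could not vanish. The configurations are therefore bounded, and we may assume that they converge. Group the bodies into clusters according to their limits.

A cluster $\mathcal C$ containing a heavy body $h$ contains no other body. To see this, take the scalar product of \eqref{cc} with $m_i(q_i-q_h)$ and sum over $\mathcal C$. The forces from outside $\mathcal C$ are bounded, so
\[
\sum_{i<j,\ i,j\in\mathcal C}m_im_j\bigl(r_{ij}^{-1}-r_{ij}^2\bigr)=O\Bigl(\sum_{i\in\mathcal C\setminus\{h\}}m_ir_{ih}\Bigr).
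\]
All terms on the left are eventually positive. Those involving $h$ already make this estimate impossible, since $r_{ih}\to0$.

Equation \eqref{cc} for body $1$ now gives $r_{12}\to1$. Next, average \eqref{cc} over a light cluster, with the masses as weights. Its limit point $o$ satisfies, in the limit configuration,
\[
m_1S_{o1}(q_1-o)+m_2S_{o2}(q_2-o)=0 .
\]
So either $o$ is one of the two points at distance $1$ from both heavy bodies, or $o$ lies on their line.

In the second case $m_1S_{o1}+m_2S_{o2}>0$. This is clear if $o$ lies between the heavy bodies. If instead $r_{o2}=r_{o1}+1$, say, then $S_{o2}<0$ and the sum equals $m_2S_{o2}(1-r_{o2}/r_{o1})>0$.

Let $E$ be the set of light bodies tending to the two equilateral points, and $L$ the set of those tending to the line. Let $M_E$ and $M_L$ be their total masses. For $z\in\R^N$, write $z^E$ and $z^L$ for its restrictions to these sets, extended by zero. Below, $c_0$ and $C$ denote positive constants that may change from line to line but do not depend on the term of the sequence.

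The inequality just proved and the bound $S_{ij}\ge-1$ give the first estimate below. The second holds because $S_{ij}$ is bounded for $i\in E$, $j\in L$. Writing $Q$ also for the associated bilinear form, we have for all $z,\zeta\in\R^N$
\begin{equation}\label{est}
Q(z^L)\ge c_0\|z^L\|^2,\qquad|Q(z^E,\zeta^L)|\le C\sqrt{M_EM_L}\,\|z^E\|\,\|\zeta^L\| .
\end{equation}

Let $y_i$ be the signed distance from $q_i$ to the line $q_1q_2$. The vector $y$ is affine, so $Q(y^L)=-Q(y^E,y^L)$. By \eqref{est}, $\|y^L\|\le CM_E\sqrt{M_L}$. Since the configuration is not collinear, $E$ is not empty. Moreover
\begin{equation}\label{small}
\sum_{j\in L}m_j|y_j|\le CM_EM_L .
\end{equation}

Now let $z$ be non-affine. After subtracting an affine vector we may assume $z_1=z_2=0$ and $\sum_{i\in E}m_iy_iz_i=0$. Write $z^E_i=y_i\varphi_i$, with $\varphi=0$ outside $E$. We have the identity
\[
(y_i\varphi_i-y_j\varphi_j)^2=y_iy_j(\varphi_i-\varphi_j)^2+(y_i-y_j)(y_i\varphi_i^2-y_j\varphi_j^2).
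\]
Since $By=0$, it yields
\[
Q(z^E)=\sum_{i<j}m_im_jS_{ij}\,y_iy_j(\varphi_i-\varphi_j)^2 .
\]

For $i,j\in E$ we have $S_{ij}y_iy_j\ge c_0y_i^2y_j^2$. Indeed, within one cluster $S_{ij}\to+\infty$ and $y_iy_j\to3/4$, while between the two clusters $S_{ij}\to3^{-3/2}-1<0$ and $y_iy_j\to-3/4$. Since $\sum_Em_iy_i^2\varphi_i=0$, these terms contribute at least $c_0M_E\|z^E\|^2$.

By \eqref{small}, the remaining terms have total size at most $CM_EM_L\|z^E\|^2$. Combining this with \eqref{est}, we find
\[
Q(z)\ge(c_0-CM_L)M_E\|z^E\|^2+c_0\|z^L\|^2-C\sqrt{M_EM_L}\,\|z^E\|\,\|z^L\| .
\]
The right side is positive once $M_L$ is small. So the late terms of the sequence are vertically regular, a contradiction. \qed

\section{Proof of Theorem \ref{thm:fail}}

Put
\[
\sigma_n=\frac1{4n}\sum_{j=1}^{n-1}\csc\frac{\pi j}n .
\]
A regular $n$-gon of radius $R$, with equal masses of total mass $1$, attracts each of its own vertices toward its center with acceleration $\sigma_n/R^2$. We regard a single body at the origin as a $1$-gon with $\sigma_1=0$, and two opposite bodies as a $2$-gon.

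The sequence $\sigma_n$ is increasing. Indeed, $f(x)=\csc\pi x$ is convex and
\[
\frac jn=\frac{n-j}n\cdot\frac j{n+1}+\frac jn\cdot\frac{j+1}{n+1}.
\]
Hence $\sum_{j<n}f(j/n)\le\frac{n-1}n\sum_{j\le n}f(j/(n+1))$, that is, $\sigma_n\le(1-n^{-2})\sigma_{n+1}$.

Place a regular $n_1$-gon and a regular $n_2$-gon, each of total mass $1$, in orthogonal subspaces with common center at the origin. Choose the radii by
\[
R_a^2=\sigma_{n_a}^{2/3}/K,\qquad K=\sigma_{n_1}^{2/3}+\sigma_{n_2}^{2/3}.
\]
All distances between the two polygons then equal $1$. Each body $q_i$ has acceleration $-(K^{3/2}+1)q_i$, so this is a CC with $\lambda=K^{3/2}+1$.

The vector $z$ equal to $1$ on one polygon and $-1$ on the other lies in $W$ and satisfies $Az=2z$. Thus $n_-\ge1$ whenever $K>1$.

Evaluating the finite sums gives
\[
\sigma_{473}>1.0002,\qquad\sigma_{53}>0.651,\qquad\sigma_9>0.369,\qquad\sigma_8>0.350,\qquad\sigma_2=\tfrac18 .
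\]
Therefore $K>1$ in each of the following cases:
\begin{itemize}
\item $n_1\ge473$ and $n_2=1$, a configuration of dimension $2$;
\item $n_1\ge53$ and $n_2=2$, of dimension $3$, since $0.651>(3/4)^{3/2}$;
\item $n_1\ge9$ and $n_2=8$, of dimension $4$, since $0.369^{2/3}+0.350^{2/3}>1.01$.
\end{itemize}
The lower bound in Theorem \ref{thm:dim} completes the proof. \qed

\section{Appendix: a note on other force laws}

The proofs of Propositions \ref{prop:main} and \ref{prop:hex} use the Newtonian law only through the fact that $r^{-3}$ is strictly decreasing. Both propositions therefore hold for every potential $r^{-\alpha}$ with $\alpha>0$, with $r_{ij}^{-\alpha-2}$ in place of $r_{ij}^{-3}$ in the operator $A$.

In this generality, codimension two is optimal. The construction of the previous section goes through with
\[
\sigma_n=\frac1{2n}\sum_{j=1}^{n-1}\Bigl(2\sin\frac{\pi j}n\Bigr)^{-\alpha}
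\]
and with the exponent $2/(\alpha+2)$ in place of $2/3$. A pentagon and a triangle give a CC of eight bodies in $\R^4$, which has codimension three. As $\alpha\to\infty$,
\[
K\longrightarrow\frac1{4\sin^2(\pi/5)}+\frac13>1.05 .
\]
So this CC is not vertically regular for large $\alpha$. Any extension of Proposition \ref{prop:main} to all Newtonian CCs of codimension three must use more than monotonicity of the force law.

\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. 131 (1998), 151--184.

\bibitem{AF} A. Albouy and A. C. Fernandes, \emph{A limit of nonplanar 5-body central configurations is nonplanar}, arXiv:2308.12901.

\bibitem{AS} A. Albouy and J. Sun, \emph{On the eigenvalues of a central configuration}, arXiv:2512.00661.

\bibitem{C} R. Connelly, \emph{Rigidity and energy}, Invent. Math. 66 (1982), 11--33.

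\bibitem{D} T. Dias, \emph{Brehm--Wintner--Conley dimension, Pl\"ucker coordinates, and generalized Dziobek--Williams equations for central configurations}, arXiv:2608.07771.

\bibitem{Mc} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem{Mo} R. Moeckel, \emph{On central configurations}, Math. Z. 205 (1990), 499--517.

\bibitem{MS} R. Moeckel and C. Sim\'o, \emph{Bifurcation of spatial central configurations from planar ones}, SIAM J. Math. Anal. 26 (1995), 978--998.

\bibitem{MY} R. Montgomery and G. Yu, \emph{Approach to total collision in the spatial 4-body problem}, arXiv:2609.32088.

\bibitem{P} F. Pacella, \emph{Central configurations of the $N$-body problem via equivariant Morse theory}, Arch. Rational Mech. Anal. 97 (1987), 59--74.

\bibitem{WY} Z. Wang and G. Yu, \emph{No infinite spin in the $n$-body problem in all dimensions}, arXiv:2609.33250.

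\bibitem{X} Z. Xia, \emph{Central configurations with many small masses}, J. Differential Equations 91 (1991), 168--179.

\bibitem{Z} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
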